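# A short proof of the binomial formula for nonsymmetric Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In one variable the $q$-binomial theorem is a Taylor formula: the coefficients of a polynomial in a Newton basis are found by applying difference operators and evaluating at a single point. Okounkov [O1] extended the theorem to symmetric Macdonald polynomials, and Sahi [S2] to nonsymmetric ones. We show that Sahi's formula is again a Taylor formula. This gives a short proof which starts from the definitions and quotes no other result.

Our notation agrees with [S2]. The letters $u,v$ denote vectors in $\mathbb Z^n$, and $\alpha,\beta,\gamma$ denote compositions, that is, vectors with nonnegative entries. Let $q,t,a$ be indeterminates, $\mathbb F=\mathbb Q(q,t)$ and $\mathbb K=\mathbb F(a)$. Put $|v|=\sum_i v_i$ and
$$k_i(v)=\#\{j\mid v_j>v_i\}+\#\{j<i\mid v_j=v_i\},\qquad \bar v_i=q^{v_i}t^{-k_i(v)},$$
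$$\tau=\bar 0=(1,t^{-1},\dots,t^{1-n}),\qquad \tilde\beta=\overline{(-\beta_n,\dots,-\beta_1)}.$$

The shortest permutation $w_v$ for which $w_v^{-1}v$ is weakly decreasing is given by $w_v^{-1}(i)=k_i(v)+1$. With $w=w_\alpha w_\beta^{-1}$, the relation $\beta\subseteq\alpha$ means that $\beta_i<\alpha_{w(i)}$ whenever $i<w(i)$, and $\beta_i\le\alpha_{w(i)}$ whenever $i\ge w(i)$.

**Definition** ([K], [S1]): $G_\alpha\in\mathbb F[x]=\mathbb F[x_1,\dots,x_n]$ has degree $\le|\alpha|$, contains $x^\alpha$ with coefficient $1$, and satisfies $G_\alpha(\bar\beta)=0$ for $|\beta|\le|\alpha|$, $\beta\neq\alpha$.

Its top homogeneous part is the nonsymmetric Macdonald polynomial $E_\alpha$ [K], although we shall not need this fact.

**Definition** ([S2]): $G'_\alpha\in\mathbb F[x]$ has the same top homogeneous part as $G_\alpha$, and satisfies $G'_\alpha(\tilde\beta)=0$ for $|\beta|<|\alpha|$.

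Let $G^\circ_\beta$ be obtained from $G_\beta$ by inverting $q$ and $t$. The same substitution turns $\bar\alpha$ into $\bar\alpha^{-1}=(\bar\alpha_1^{-1},\dots,\bar\alpha_n^{-1})$.

**Definition** ([S2]): The binomial coefficients are
$$\begin{bmatrix}\alpha\\ \beta\end{bmatrix}_{q,t}=\frac{G_\beta(\bar\alpha)}{G_\beta(\bar\beta)},\qquad\text{so that}\qquad \begin{bmatrix}\alpha\\ \beta\end{bmatrix}_{1/q,1/t}=\frac{G^\circ_\beta(\bar\alpha^{-1})}{G^\circ_\beta(\bar\beta^{-1})}.$$

The result to be proved is the main theorem of [S2].

**1.1. Theorem.** *For every composition $\alpha$,*
$$\frac{G_\alpha(ax)}{G_\alpha(a\tau)}=\sum_{\beta\subseteq\alpha}a^{|\beta|}\begin{bmatrix}\alpha\\ \beta\end{bmatrix}_{1/q,1/t}\frac{G'_\beta(x)}{G_\beta(a\tau)}.$$

The reciprocity theorem, on which the original proof rests, now becomes a consequence.

**1.2. Corollary.** *For every $\gamma$ there is a unique $O_\gamma\in\mathbb K[x]$ of degree $\le|\gamma|$ with $O_\gamma(\bar\alpha^{-1})=G_\alpha(a\tilde\gamma)/G_\alpha(a\tau)$ for all $\alpha$.*

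The argument also covers the Jack limit. Put $\bar v_i(r)=v_i-rk_i(v)$ and $\rho=\bar0(r)$. Define $G_\alpha(x;r)$, $G'_\alpha(x;r)$ and $\left[{\alpha\atop\beta}\right]_r$ as above, over $\mathbb Q(r)$, with the points $\bar v(r)$ in place of $\bar v$. Scalars are added to vectors coordinatewise.

**1.3. Theorem** ([S2]). *For every composition $\alpha$,*
$$\frac{G_\alpha(a+x;r)}{G_\alpha(a+\rho;r)}=\sum_{\beta\subseteq\alpha}\begin{bmatrix}\alpha\\ \beta\end{bmatrix}_{r}\frac{G'_\beta(x;r)}{G_\beta(a+\rho;r)}.$$

The proof of Theorem 1.1 in [S2] has three stages.

1. A product formula for $G_\alpha(a\tau)$, which shows that this value is nonzero, is derived from Hecke recursions and the symmetric theory of [O1].
2. Reciprocity is established by a dimension count.
3. The matrix $(G'_\beta(\tilde\gamma))$ is inverted, and the resulting coefficients are identified by interpolation in $\alpha$.

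Later, Lascoux, Rains and Warnaar [LRW] adapted this scheme to obtain a dual formula. Sahi and Stokman [SS] sharpened reciprocity to a duality, using the product formula and the recursions.

Our proof omits all three stages, and uses neither symmetric polynomials nor the relations of the Hecke algebra. We write down the functional which extracts each coefficient in Theorem 1.1, and check it by comparing two degrees.

The closest earlier work is Okounkov's note [O2]. It derives the binomial formula for the homogeneous symmetric Macdonald polynomials from an orthogonality relation for Cherednik's Fourier pairing [C]. The two-case argument in Proposition 4.1 is modelled on that note, as is the specialization $t=1$ in Lemma 2.1. The note does not treat the parameter $a$ or the nonsymmetric formula, though it remarks that the relevant property of the operators has a nonsymmetric analogue. What we add is the pairing suited to Theorem 1.1. It uses Knop's inhomogeneous operators and the base point $a\tau$, and it makes two different families biorthogonal.

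The operators, Lemmas 2.2 and 2.3, and Proposition 3.1 are due to Knop [K]; see also [B] for the last of these. The behaviour of the operators at the points $a\bar v$ was already used in [S2]. We give full proofs of all these facts.

## 2. Preliminaries

We first check that everything in Theorem 1.1 is well defined.

**2.1. Lemma.**

1) *A polynomial of degree $\le d$ is determined by its values at the points $\bar\beta$ with $|\beta|\le d$, and these values may be prescribed freely. The same holds for the points $\tilde\beta$.*
2) *$G_\alpha$ and $G'_\alpha$ exist and are unique, and $G_\alpha(\bar\alpha)$ and $G_\alpha(a\tau)$ are nonzero.*
3) *The $G_\alpha$ with $|\alpha|\le d$ form a basis of the polynomials of degree $\le d$.*

*Proof:* The products $N_\alpha=\prod_i\prod_{0\le j<\alpha_i}(x_i-q^j)$ with $|\alpha|\le d$ form a basis of the polynomials of degree $\le d$. At $t=1$ the point $\bar\beta$ becomes $q^\beta=(q^{\beta_1},\dots,q^{\beta_n})$, and $N_\alpha(q^\beta)\ne0$ exactly when $\beta_i\ge\alpha_i$ for all $i$. So the matrix $(N_\alpha(\bar\beta))_{|\alpha|,|\beta|\le d}$ becomes triangular with nonzero diagonal at $t=1$. Hence it is invertible, and its inverse is regular at $t=1$. For the points $\tilde\beta$, invert $q$ and reverse the variables in $N_\alpha$. This proves 1).

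Let $g$ be the polynomial of degree $\le|\alpha|$ with $g(\bar\beta)=\delta_{\alpha\beta}$ for $|\beta|\le|\alpha|$. It is regular at $t=1$, where it becomes $N_\alpha/N_\alpha(q^\alpha)$. Since $x^\alpha$ occurs in $N_\alpha$ and $N_\alpha(a,\dots,a)\neq0$, we see that $x^\alpha$ occurs in $g$ and $g(a\tau)\ne0$. Then $G_\alpha$ is a nonzero multiple of $g$. To get $G'_\alpha$, subtract from $G_\alpha$ the unique polynomial of degree $<|\alpha|$ which agrees with it at all $\tilde\beta$ with $|\beta|<|\alpha|$. This proves 2).

Part 3) holds because the matrix $(G_\alpha(\bar\beta))$ is triangular with nonzero diagonal. ∎

Let $s_j$ exchange the coordinates $j$ and $j+1$. Following [K], define operators on $\mathbb K[x]$ by
$$H_j=ts_j+(t-1)x_j\frac{1-s_j}{x_j-x_{j+1}},\qquad \Phi f(x)=(x_n-t^{1-n})f(x_n/q,x_1,\dots,x_{n-1}),$$
$$Z_i=H_i\cdots H_{n-1}\,\Phi\,H_1\cdots H_{i-1}\qquad(1\le i\le n),$$
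where the fraction denotes the divided difference operator. The $H_j$ do not raise degrees, so $Z_i$ raises them by at most one.

Put $v^\#=(v_n-1,v_1,\dots,v_{n-1})$. Call $u$ a *predecessor* of $v$ if, for some $i$, it is obtained from $v$ by applying some of $s_i,\dots,s_{n-1}$ in this order, then $\#$, and then some of $s_1,\dots,s_{i-1}$ in this order. In that case $|u|=|v|-1$, and if $v$ has no positive entry then neither has $u$.

**2.2. Lemma.** *Let $c=1$ or $c=a$. Then $(Z_if)(c\bar v)$ is a linear combination, with coefficients independent of $f$, of the values $f(c\bar u)$ at predecessors $u$ of $v$. If $c=1$ and $v$ is a composition, only compositions $u$ are needed.*

*Proof:* It suffices to examine the factors of $Z_i$ one at a time. We have
$$H_jf=\frac{(t-1)x_j}{x_j-x_{j+1}}\,f+\frac{x_j-tx_{j+1}}{x_j-x_{j+1}}\,s_jf,$$
and the denominator is nonzero at $c\bar v$. If $v_j\ne v_{j+1}$, then $s_j\bar v=\overline{s_jv}$. If $v_j=v_{j+1}$, then $\bar v_j=t\bar v_{j+1}$ and the second term vanishes at $c\bar v$. In both cases $(H_jf)(c\bar v)$ is a combination of $f(c\bar v)$ and $f(c\,\overline{s_jv})$.

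The definition of $k_i$ gives $\overline{v^\#}=(\bar v_n/q,\bar v_1,\dots,\bar v_{n-1})$, so that
$$(\Phi f)(c\bar v)=(c\bar v_n-t^{1-n})\,f(c\,\overline{v^\#}).$$
If $v$ is a composition and $v^\#$ is not, then $v_n=0$ and $\bar v_n=t^{1-n}$. For $c=1$ the right side is then zero. ∎

**2.3. Lemma.** *The operator $\Xi_i=x_i^{-1}(1+Z_i)$ preserves $\mathbb K[x]$, and $\Xi_iG_\alpha=\bar\alpha_i^{-1}G_\alpha$.*

*Proof:* Write $\epsilon_jf=f(y_1,\dots,y_{j-1},0,y_j,\dots,y_{n-1})$. The definitions give $\epsilon_jH_j=t\epsilon_{j+1}$ and $\epsilon_n\Phi=-t^{1-n}\epsilon_1$. Therefore
$$\epsilon_iZ_i=t^{n-i}\cdot(-t^{1-n})\cdot t^{i-1}\epsilon_i=-\epsilon_i,$$
which says that $x_i$ divides $(1+Z_i)f$. So $\Xi_i$ preserves $\mathbb K[x]$ and does not raise degrees.

Thus $g=(\Xi_i-\bar\alpha_i^{-1})G_\alpha$ has degree $\le|\alpha|$, and
$$x_ig=(1-x_i/\bar\alpha_i)G_\alpha+Z_iG_\alpha.$$
At every $\bar\beta$ with $|\beta|\le|\alpha|$, the first term vanishes by the definition of $G_\alpha$ and the second by Lemma 2.2. Since $\bar\beta_i\neq0$, Lemma 2.1 gives $g=0$. ∎

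In particular the $\Xi_i$ commute, because they are diagonal in a common basis.

## 3. Extra vanishing

This section serves only to cut the sum in Theorem 1.1 down from all $\beta$ to $\beta\subseteq\alpha$.

**3.1. Proposition** ([K], Th. 4.5). *If $G_\beta(\bar\alpha)\neq0$, then $\beta\subseteq\alpha$.*

*Proof:* We use the standard encoding of integer vectors by affine permutations. Give the entry $v_j$ of $v$ the *height* $nv_j-j$. Then $k_j(v)$ is the number of entries higher than $v_j$, so $w=w_\alpha w_\beta^{-1}$ matches the entries of $\beta$ with those of $\alpha$ in order of height. As $|w(i)-i|<n$, the conditions defining $\beta\subseteq\alpha$ are equivalent to $n\beta_i-i\le n\alpha_{w(i)}-w(i)$ for all $i$. Thus $\subseteq$ is termwise comparison of the sorted lists of heights. In particular it is reflexive and transitive.

Let $\gamma$ be a composition which is a predecessor of $\alpha$, and follow each entry as $\alpha$ is turned into $\gamma$. The step $\#$ lowers every height by $1$. A transposition raises by $1$ the height of the entry it moves left, and lowers that of the other entry.

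No entry is moved left twice. Indeed, after $s_j$ has put it in place $j$, the later transpositions of the same run do not touch it. If this happened in the first run, then $\#$ carries it to place $j+1>i$, beyond the reach of $s_1,\dots,s_{i-1}$. So no height increases overall, and $\gamma\subseteq\alpha$.

Now use induction on $|\alpha|$. We may assume $\alpha\ne\beta$, and choose $i$ with $\bar\alpha_i\ne\bar\beta_i$. By Lemma 2.3,
$$(Z_iG_\beta)(\bar\alpha)=(\bar\alpha_i/\bar\beta_i-1)\,G_\beta(\bar\alpha)\neq0 .$$
By Lemma 2.2, $G_\beta(\bar\gamma)\ne0$ for some composition $\gamma$ which is a predecessor of $\alpha$. Hence $\beta\subseteq\gamma\subseteq\alpha$. ∎

## 4. The binomial formula

Define polynomials $F_\gamma$ and linear functionals $L_\beta$ on $\mathbb K[x]$ by
$$F_\gamma(x)=a^{|\gamma|}G'_\gamma(x/a),\qquad L_\beta(f)=\bigl(G^\circ_\beta(\Xi_1,\dots,\Xi_n)f\bigr)(a\tau).$$
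The difference $F_\gamma-G_\gamma$ has degree $<|\gamma|$, so the $F_\gamma$ form a basis of $\mathbb K[x]$. By Lemma 2.3,
$$L_\beta(G_\alpha)=G_\beta^\circ(\bar\alpha^{-1})\,G_\alpha(a\tau).\tag{$*$}$$
In particular $L_\beta(G_\beta)\neq0$, by Lemma 2.1.

**4.1. Proposition.** $L_\beta(F_\gamma)=\delta_{\beta\gamma}\,L_\beta(G_\beta)$.

*Proof:* Suppose first that $|\gamma|\le|\beta|$. By $(*)$, $L_\beta$ kills every $G_\alpha$ with $|\alpha|\le|\beta|$ and $\alpha\ne\beta$. So it kills all polynomials of degree $<|\beta|$, and
$$L_\beta(F_\gamma)=L_\beta(G_\gamma)=\delta_{\beta\gamma}L_\beta(G_\beta).$$

Suppose next that $|\gamma|>|\beta|$. Let $J_d$ be the space of polynomials vanishing at $a\bar v$ for all $v$ with no positive entry and $|v|>-d$. These are the points $a\tilde\alpha$ with $|\alpha|<d$, so $F_\gamma\in J_{|\gamma|}$. Lemma 2.2 gives $\Xi_iJ_{d+1}\subseteq J_d$. Since $G^\circ_\beta$ has degree $<|\gamma|$, the polynomial $G^\circ_\beta(\Xi_1,\dots,\Xi_n)F_\gamma$ lies in $J_1$. That is, it vanishes at $a\tau$. ∎

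*Proof* (of Theorem 1.1): By Proposition 4.1, every $f\in\mathbb K[x]$ has the finite Taylor expansion
$$f=\sum_\beta\frac{L_\beta(f)}{L_\beta(G_\beta)}\,F_\beta .$$
For $f=G_\alpha$, formula $(*)$ turns this into
$$G_\alpha(x)=\sum_\beta\begin{bmatrix}\alpha\\ \beta\end{bmatrix}_{1/q,1/t}\frac{G_\alpha(a\tau)}{G_\beta(a\tau)}\,a^{|\beta|}G'_\beta(x/a).$$
Replace $x$ by $ax$ and divide by $G_\alpha(a\tau)$. By Proposition 3.1, with $q$ and $t$ inverted, only the terms with $\beta\subseteq\alpha$ are nonzero. ∎

*Proof* (of Corollary 1.2): Put $x=\tilde\gamma$ in Theorem 1.1, summed over all $\beta$. The terms with $|\beta|>|\gamma|$ drop out, so we may take
$$O_\gamma=\sum_{|\beta|\le|\gamma|}\frac{a^{|\beta|}G'_\beta(\tilde\gamma)}{G_\beta(a\tau)\,G^\circ_\beta(\bar\beta^{-1})}\,G^\circ_\beta .$$
Uniqueness follows from Lemma 2.1 with $q$ and $t$ inverted. ∎

## 5. The Jack limit

In this section $\bar v$ means $\bar v(r)$, $G_\alpha$ means $G_\alpha(x;r)$, and so on.

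*Proof* (of Theorem 1.3): Lemma 2.1 holds with $a+\rho$ in place of $a\tau$. In its proof, specialize $r=0$ and use $N_\alpha=\prod_i\prod_{0\le j<\alpha_i}(x_i-j)$. For the points $\tilde\beta$, use $N_\alpha(-x_n,\dots,-x_1)$.

Form $Z_i$ as before, with $H_j$ and $\Phi$ replaced by
$$\sigma_j=s_j+r\,\frac{1-s_j}{x_j-x_{j+1}},\qquad \widetilde\Phi f(x)=(x_n+(n-1)r)\,f(x_n-1,x_1,\dots,x_{n-1}).$$
The coefficient of $s_j$ in $\sigma_j$ is $(x_j-x_{j+1}-r)/(x_j-x_{j+1})$, which vanishes at $c+\bar v$ when $v_j=v_{j+1}$. The factor $x_n+(n-1)r$ vanishes at $\bar v$ when $v$ is a composition with $v_n=0$. So Lemma 2.2 holds for the points $c+\bar v$, with $c=0$ and $c=a$ playing the roles of $c=1$ and $c=a$.

On top homogeneous parts, $\sigma_j$ acts as $s_j$ and $\widetilde\Phi$ acts as $x_ns_{n-1}\cdots s_1$, so $Z_i$ acts as multiplication by $x_i$. Hence $\Xi_i=x_i-Z_i$ does not raise degrees. The polynomial
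$$(\Xi_i-\bar\alpha_i)G_\alpha=(x_i-\bar\alpha_i)G_\alpha-Z_iG_\alpha$$
vanishes at every $\bar\beta$ with $|\beta|\le|\alpha|$, and is therefore zero. Proposition 3.1 follows as before, from $Z_iG_\beta=(x_i-\bar\beta_i)G_\beta$.

Finally put
$$F_\gamma(x)=G'_\gamma(x-a),\qquad L_\beta(f)=\bigl(G_\beta(\Xi_1,\dots,\Xi_n)f\bigr)(a+\rho),$$
so that $L_\beta(G_\alpha)=G_\beta(\bar\alpha)\,G_\alpha(a+\rho)$. The proof of Proposition 4.1 applies unchanged, with $J_d$ defined by the points $a+\bar v$. Expanding $G_\alpha$ in the basis $F_\beta$ and replacing $x$ by $a+x$ gives the theorem. ∎
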